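# Restless bandits without a global attractor: arrivals, stability, and the exact order of the relaxation gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verloop proved that priority policies derived from a linear program (LP) are asymptotically optimal for continuous-time restless bandits with fixed or dynamic populations. Her theorem assumes a global attractor and a uniform stability condition, and gives no rate. We remove both assumptions. Under a reachability condition implied by hers, whenever the system can be stabilized, an explicit policy comes within $O(r^{-1/2})$ of the LP value at scale $r$. We then classify the gap between the optimal cost and the LP value. For bandits with an integer budget, under a regularity condition on the LP optima, the gap is exponentially small, or $\Theta(r^{-1/2})$, or $\Theta(r^{-k/(2k-1)})$, where $k\ge1$ is the size of a Jordan block. Every exponent $1,\frac23,\frac35,\dots$ occurs. We also give a stabilizable two-state system in which all of Verloop's policies are unstable.

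## 1. Previous work and new results

Verloop [1, Proposition 4.14], extending Weber and Weiss [2], showed that the scaled cost of an LP-priority policy converges to the LP value. She assumes that the fluid dynamics have a global attractor (her Condition 4.10). She also assumes that invariant laws exist, are unique, and are tight and uniformly integrable (her Condition 4.12). The strongest later results I know are as follows.

**Fixed populations, general bounds.** Hong, Xie, Chen and Wang obtained a gap $O(r^{-1/2})$ without an attractor. They did so for unichain bandits in continuous time [3] and under an aperiodic unichain condition in discrete time [4]. Zhang, Hong and Wang [5] allow several resources and heterogeneous bandits. Under weaker conditions of reachability type, Yan [6] and Goldsztajn and Avrachenkov [7] obtained a gap $o(1)$ in discrete time.

**Fixed populations, faster rates.** Gast, Gaujal and Yan [8] proved an exponentially small gap under nondegeneracy and a uniform global attractor. In discrete time, Hong et al. [9] replaced the attractor by strict local stability, and proved a lower bound $\Omega(r^{-1/2})$ for a class of locally unstable instances. With several actions and resources, nondegeneracy and strict local stability give $O(1/r)$ [10].

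**Dynamic populations.** Gocmen, Lykouris, Sinha and Weng [11] obtained $\tilde O(r^{-1/2})$ without an attractor assumption. In their discrete-time model, service removes a job at once and every waiting job abandons with positive probability. For general dynamics and average cost, I know of no improvement on [1].

This paper works in Verloop's continuous-time model and proves three new results.

1. **Theorem 1** gives an exact stability criterion and the rate $O(r^{-1/2})$ for general dynamic populations. It needs no attractor, abandonment or unichain assumption, and it allows several actions and resources.
2. **Theorem 2** classifies the gap. It covers the marginal case between the stable and unstable regimes studied in [9, 10], with matching upper and lower bounds and infinitely many new exponents. It also covers arrivals, degenerate bandit optima and nonunique optima.
3. **Example 1** disproves the suggestion in [1, Section 9] that Verloop's policy class contains a stabilizing policy. Her two conditions therefore cannot be dropped without leaving that class.

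## 2. Model and theorems

The finite state set $S$ is partitioned into classes. Each state has finitely many actions, including the passive action $0$. A bandit in state $s$ under action $a$:

- jumps to $s'$ in the same class at rate $q(s'|s,a)$;
- departs at rate $q(\partial|s,a)$;
- costs $c(s,a)\in\mathbb R$ per unit time;
- uses $W_l(s,a)\ge0$ units of resource $l$, where $W_l(s,0)=0$.

At scale $r$, bandits arrive in state $s$ at Poisson rate $r\lambda_s$. At most $r\alpha_l$ units of resource $l$ may be in use at any time, where $\alpha_l>0$. A class $K$ is *closed* if it has no arrivals or departures. It then contains an integer number $rn_K>0$ of bandits. Other classes are *open*.

The **bandit case**, which is the setting of [1], has two actions, one resource, and $W(s,a)=a$.

Let $x(t)$ and $y(t)$ be the row vectors of state counts and state-action counts, divided by $r$. Write $x=yM$, and let $|\cdot|$ be the $\ell^1$ norm. The process $x$ jumps by $\ell/r$ at rate $r\beta_\ell(y)$, where $\ell$ is a vector $\pm\mathbf e_s$ or $\mathbf e_{s'}-\mathbf e_s$ and $\beta_\ell$ is affine. Its drift and generator are
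$$\sum_\ell\beta_\ell(y)\ell=\lambda+yQ,\qquad \mathcal G_y\varphi=r\sum_\ell\beta_\ell(y)\,[\varphi(yM+\ell/r)-\varphi(yM)].$$
Put
$$\mathcal X=\Big\{x\ge0:\sum_{s\in K}x_s=n_K\text{ for closed }K\Big\},\qquad \mathcal Y=\{y\ge0:\ yM\in\mathcal X,\ yW\le\alpha\}.$$
Verloop's LP is
$$v^*=\min\{yc:\ y\in\mathcal Y,\ \lambda+yQ=0\}.$$

Policies are nonanticipating and may use a clock and memory. Let $V^-$ and $V^+$ be the lower and upper limits of $t^{-1}\int_0^t\mathbb E[y(u)c]\,du$.

A policy is *mean-rate stable* if $\mathbb E|x(t)|=o(t)$. It is *strongly stable* if $\int_0^t\mathbb E|x(u)|\,du=O(t)$. The second property implies the first: average the inequality $\mathbb E|x(t)|\le\mathbb E|x(u)|+|\lambda|(t-u)$ over $u\in[t-\sqrt t,t]$. For a fixed population, every policy has both properties.

Define the gap
$$g(r)=\inf\{V^-:\text{mean-rate stable policies}\}-v^*.$$
All bounds on $g(r)$ below hold for every initial state and all sufficiently large $r$. Constants $C,\gamma>0$ depend only on the model and may change from line to line.

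For an optimal solution $y^*$, put $\mu=y^*M$ and $S^+=\{s:\mu_s>0\}$. "Reachable" means reachable through transitions that have positive rate under some action. We use two hypotheses.

**(A)** The LP has an optimal solution $y^*$ with these properties. In each closed class, every state of $S^+$ is reachable from every state. In each open class, every state of $S^+$ is reachable from an arrival state, and departure is reachable from every state.

**(S)** The LP has a feasible point with $(yW)_l<\alpha_l$ for every $l$.

For a fixed population (S) is automatic, since all bandits can be kept passive.

**Theorem 1.** *Assume (A). If (S) fails, there is no strongly stable policy for any $r$. If (S) holds, then for all large $r$ the policy of Section 4 satisfies*
$$\frac1t\int_0^t\mathbb E|y(u)-y^*|\,du\le\frac C{\sqrt r}+\frac{C(1+|x(0)|^2)}t\qquad(t>0).$$
*It is therefore strongly stable, $V^+\le v^*+Cr^{-1/2}$, and $0\le g(r)\le Cr^{-1/2}$.*

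Verloop's hypotheses imply ours. To get (A) from the attractor condition, consider three kinds of initial fluid state: a closed class concentrated in one state, the empty open system, and a large mass in one open state. Her Condition 4.12(a) provides a strongly stable policy, and hence (S).

### The classification

Now take $y^*$ in the relative interior of the optimal set. Define
$$E=\Big\{\xi\in\mathbb R^S:\ \xi=0\text{ off }S^+,\ \sum_{s\in K}\xi_s=0\text{ for closed }K\Big\},$$
$$F=\{v:\ v=0\text{ off }\operatorname{supp}y^*,\ \ vM\in E,\ \ (vW)_l=0\text{ whenever }(y^*W)_l=\alpha_l\}.$$
By flow balance, arrivals and transitions from $\operatorname{supp}y^*$ lead only to $S^+\cup\{\partial\}$. Hence $FQ\subset E$.

Regard the elements of the complexification $E_{\mathbb C}$ as column vectors. A **chain of length $k$ at $z\in\mathbb C$** is a list $f_1,\dots,f_k\in E_{\mathbb C}$ with $f_1\ne0$ such that, with $f_0=0$,
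$$vQf_j=vM(zf_j+f_{j-1})\qquad(v\in F,\ 1\le j\le k).\tag{1}$$

In the usual nondegenerate bandit, the budget is exhausted and exactly one state uses both actions. Then $M:F\to E$ is bijective, and chains are the Jordan chains of Verloop's fluid equation, linearized on $E$ at $\mu$. In general, (1) describes uncontrollable modes, as in the Hautus test of linear control theory.

The lower bounds need one more hypothesis.

**(N)** The optimal set is bounded. For every optimal $y$, the transitions with positive flow connect all states of $S^+$ within each closed class, and connect every open state of $S^+$ to $\partial$. Directions are ignored, and arrivals count as transitions from $\partial$.

For example, (N) holds for every fixed population of bandits that are irreducible under all stationary policies. It also holds if $y^*$ is unique and its single-bandit policy on $S^+$ is irreducible on each closed class and transient on the open classes.

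**Theorem 2.** *Assume (A) for this $y^*$, together with (S) and (N).*

*(a) If there is a chain at some $z$ with $\operatorname{Re}z>0$, then $g(r)=\Theta(r^{-1/2})$.*

*Otherwise assume $FM=E$, which is automatic in the bandit case. Let $k$ be the greatest length of a chain on the imaginary axis, with $k=0$ if there is none.*

*(b) If $k\ge1$, then $g(r)=\Theta(r^{-k/(2k-1)})$.*

*(c) If $k=0$, then $g(r)=O(1/r)$. In the bandit case with $\alpha r$ an integer, $g(r)=O(e^{-\gamma r})$.*

*The upper bounds do not require (N). They hold for $V^+-v^*$ under explicit strongly stable policies.*

To see that $FM=E$ is automatic, note first that it holds if the budget is slack or some state uses both actions. In the remaining case $M$ is injective on $F$. If it is not onto, then $\dim F<\dim E$. So $F(Q-M)\ne E$, which gives a chain at $z=1$.

Outside the bandit case, it may happen that $FM\ne E$ and (a) fails. There I claim only the bound of Theorem 1.

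## 3. Preliminaries

**Regret.** LP duality gives $h\in\mathbb R^S$, $\nu\ge0$ and numbers $\kappa_K$ such that
$$\bar c=c+Qh+W\nu-\kappa\ge0,$$
with complementary slackness. Here $\kappa$ equals $\kappa_K$ on a closed class $K$ and vanishes on open classes. Put $R(y)=y\bar c+(\alpha-yW)\nu$. On $\mathcal Y$,
$$0\le R(y)\le C|y-y^*|,\qquad yc=v^*+R(y)-(\lambda+yQ)h.$$
The expected integral of $\lambda+yQ$ over $[0,t]$ is $\mathbb Ex(t)-x(0)$. So under any mean-rate stable policy,
$$\frac1t\int_0^t\mathbb E[yc]\,du=v^*+\frac1t\int_0^t\mathbb ER(y)\,du+o(1).\tag{2}$$
In particular $g(r)\ge0$.

Complementary slackness gives $R(y+v)=R(y)$ for $v\in F$. In Theorem 2, $y^*$ is relatively interior to the optimal set. The Goldman–Tucker strict complementarity theorem then lets us take $\bar c>0$ off $\operatorname{supp}y^*$, and $\nu_l>0$ for every resource exhausted by $y^*$. Thus $R(y)$ controls the violation by $y-y^*$ of each equation defining $F$, and
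$$\operatorname{dist}(y-y^*,F)\le CR(y)\qquad(y\in\mathcal Y).\tag{3}$$

**Rounding.** Suppose the state is $x$ and we are given a target $\tilde y\in\mathcal Y$, with $\tilde x=\tilde yM$. For $a\ne0$, give action $a$ to
$$\lfloor r\tilde y(s,a)\min(1,x_s/\tilde x_s)\rfloor$$
bandits in state $s$, or to none if $\tilde x_s=0$. Keep all other bandits passive. The resulting allocation $y$ is feasible, and
$$|y-\tilde y|\le|x-\tilde x|+C/r.\tag{4}$$

**Lemma 3 (occupation measures).** *Fix $r$ and a policy. Let $m_n$ be the law of $y(u)$ for $u$ uniform on $[0,t_n]$, where $t_n\to\infty$. If the first moments of $m_n$ are bounded, then a subsequence converges to a probability measure $m$ with finite first moment, and*
$$\int\mathcal G_y\varphi\,m(dy)=0\quad\text{for every Lipschitz }\varphi.\tag{5}$$

*Proof.* Tightness and Fatou's lemma give $m$. For compactly supported $\varphi$, the function $y\mapsto\mathcal G_y\varphi$ has finite support on the lattice of allocations, and (5) follows from Dynkin's formula.

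For general $\varphi$, multiply by smooth cutoffs at radius $j$. The Lipschitz constants stay bounded as $j\to\infty$, and $|\mathcal G_y\varphi|\le C\operatorname{Lip}(\varphi)(1+|y|)$. Dominated convergence applies. ∎

## 4. Proof of Theorem 1

### Necessity of (S)

Suppose (S) fails. By separation, there is a nonzero $\nu'\ge0$ such that $yW\nu'\ge\alpha\nu'$ whenever $y\ge0$, $yM\in\mathcal X$ and $\lambda+yQ=0$. Duality for the problem of minimizing $yW\nu'$ over this set gives $h'$ and $\kappa'$ with
$$W\nu'+Qh'\ge\kappa',\qquad \lambda h'+\sum_Kn_K\kappa'_K\ge\alpha\nu'>0.$$
Hence $(\lambda+yQ)h'\ge0$ for all $y\in\mathcal Y$.

Averaging the first inequality against a passive stationary law on $K$ gives $\kappa'_K\le0$. So $\lambda h'>0$, and some arrival changes $xh'$.

Take $\varphi(x)=\log(1+e^{xh'})$. This is an increasing, strictly convex, Lipschitz function of $xh'$, so $\mathcal G_y\varphi>0$ for every $y\in\mathcal Y$. A strongly stable policy would contradict (5).

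### Halving the fluid error

A *plan* from $x$ is a path $\hat y(t)\in\mathcal Y$ whose marginal $\hat x=\hat yM$ satisfies $\hat x(0)=x$ and $d\hat x/dt=\lambda+\hat yQ$. Convex combinations of plans are plans. The idea of mixing a steering control with $y^*$ is also used in [6, 7].

**Lemma 4.** *Assume (A) and (S), and fix $D_{\max}>0$. There are $T$ and $C$ such that every $x\in\mathcal X$ with $|x-\mu|\le D_{\max}$ has a plan on $[0,T]$ satisfying*
$$|\hat x(T)-\mu|\le\tfrac12|x-\mu|,\qquad|\hat y(t)-y^*|\le C|x-\mu|.$$

*Proof.* Choose $d>0$ no larger than any positive coordinate of $\mu$.

*Step 1: a nearby equilibrium with slack.* Let $S'$ consist of the closed states reachable from their whole class and the open states reachable from arrival states. No transition leads from $S'$ to $S\setminus S'$, and $S^+\subset S'$ by (A).

Under uniformly random actions, each closed class has one recurrent class and all open states are transient. The equilibrium $y^u$ of this policy, ignoring the resource constraints, is positive exactly on the pairs $(s,a)$ with $s\in S'$.

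The point $y^\circ$ in (S) may also be taken to be supported on $S'$. On closed classes, replace it by a passive equilibrium inside $S'$. On open classes no flow enters $S\setminus S'$, so by balance none leaves it, and that part can be deleted.

Mix $y^\circ$ with a little $y^u$, preserving strict slack. Then mix $y^*$ with a little of the result. This gives a strictly feasible $y'$, positive exactly on the pairs over $S'$, whose marginal $\mu'$ satisfies $|\mu'-\mu|\le d/4$.

Put $\pi(a|s)=y'(s,a)/\mu'_s$ on $S'$, and use uniform actions elsewhere. Its rate matrix $Q_\pi$ has the same transition graph as the uniform policy. Splitting $\mu'$ into open and closed parts, we get
$$\mu'_{\rm op}=\int_0^\infty\lambda e^{uQ_\pi}du,\qquad|pe^{uQ_\pi}-\mu'_{\rm cl}|\le C|p|e^{-\gamma u}\quad(p\in\mathcal X).$$

*Step 2: slow release.* Let $Q_0$ be the passive rate matrix and put $p(t)=xe^{tQ_0}$. Keep the mass $(1-t/T)p(t)$ passive, and apply $\pi$ to the mass
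$$w(t)=\int_0^t\big(\lambda+p(u)/T\big)e^{(t-u)Q_\pi}du.$$
Differentiation shows that the sum of these two masses obeys the fluid equation. Uniformly over $|x-\mu|\le\max(D_{\max},d)$ and $t\le T$,
$$w(t)=\int_0^t\lambda e^{uQ_\pi}du+\frac tT\mu'_{\rm cl}+O(1/T).$$
Thus $w(t)\le\mu'+O(1/T)$ coordinatewise, and $w(T)\to\mu'$ as $T\to\infty$. Since $y'$ has strict slack, a large fixed $T$ gives uniformly bounded plans ending within $d/2$ of $\mu$. This proves the lemma when $|x-\mu|\ge d$.

*Step 3: small errors.* If $\theta=|x-\mu|/d\in(0,1)$, then $\mu+(x-\mu)/\theta\in\mathcal X$ by the choice of $d$. Mix its plan, with weight $\theta$, with the constant plan $y^*$. If $x=\mu$, use $y^*$. ∎

### The policy

Use epochs of length $T$. At the start of an epoch, form a working pool. It contains all bandits of the closed classes and $\min(rx_s,\lceil r(\mu_s+1)\rceil)$ bandits from each open state $s$. New arrivals join the pool. All other bandits stay passive during the epoch.

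Let $x'$ be the scaled state of the pool. At the start of the epoch put $D=|x-\mu|$ and $D'=|x'-\mu|$. The mass outside the pool is $D-D'$, and
$$\min(D,1)\le D'\le D_{\max}:=2\sum_Kn_K+|\mu|+2|S|.$$
Take $T$ and the plan from $x'$ given by Lemma 4. At time $t$ of the epoch, apply the rounding of $\hat y(t)$ to the pool.

Let $\Delta=\sup_{t\le T}|x'(t)-\hat x(t)|$. By (4) and Gronwall's inequality, $\Delta\le C(\sup|N|+1/r)$, where $N$ is the martingale part of $x'$. The pool has expected jump rate at most $Cr$ and jumps of size at most $2/r$. Doob's inequality gives $\mathbb E\Delta^2\le C/r$, conditionally on the past.

The mass outside the pool cannot increase. So the error $D_+$ at the next epoch satisfies $D_+\le D-D'/2+\Delta$, and
$$\mathbb E\int_{\rm epoch}|y-y^*|\,dt\le C(D+r^{-1/2}).\tag{6}$$

Put $\Psi(D)=D+D^2$. We have $(D-D'/2)^2\le D^2-DD'/2$ and $D'(1+D)\ge D$. Hence, for large $r$,
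$$\mathbb E\Psi(D_+)-\Psi(D)\le-\frac D2+\frac{C(1+D)}{\sqrt r}\le-\frac D4+\frac{C_0}{\sqrt r}.\tag{7}$$
Summing (7) over epochs and applying (6) proves Theorem 1. ∎

## 5. Lower bounds in Theorem 2

Consider any mean-rate stable policy with $V^-=v^*+\varepsilon$, where $\varepsilon\le1$. Choose times $t_n$ along which this lower limit is attained. The means of the measures $m_n$ eventually lie in
$$\{y\in\mathcal Y:\ |\lambda+yQ|\le1,\ yc\le v^*+2\}.$$
This polyhedron has the same recession cone as the optimal set, so it is bounded. Lemma 3 and (2) give a measure $m$ satisfying (5) and
$$\int|y|\,dm\le C,\qquad\int R\,dm\le\varepsilon.\tag{8}$$

The noise in direction $f$ is measured by $\Gamma_y(f)=\sum_\ell\beta_\ell(y)|\ell f|^2$. By (N), $\Gamma_y(f)>0$ for every optimal $y$ and every nonzero $f\in E_{\mathbb C}$.

**Lemma 5.** *There is $\gamma_0>0$ such that, whenever $r\ge1/\gamma_0$ and $\varepsilon\le\gamma_0$,*
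$$m\{y:\Gamma_y(f)\ge\gamma_0|f|^2\}\ge\gamma_0\qquad(f\in E_{\mathbb C}).$$

*Proof.* Suppose not. Then there are such measures $m^{(n)}$ with $r_n\to\infty$ and $\varepsilon_n\to0$, and unit vectors $f^{(n)}\to f$, for which $\Gamma_y(f^{(n)})\to0$ in $m^{(n)}$-probability. By (8), a subsequence has a weak limit $m^\infty$ with finite mean $\bar y\in\mathcal Y$. Both $R(y)$ and $\Gamma_y(f)$ vanish $m^\infty$-almost surely. Both are affine in $y$, so they vanish at $\bar y$.

For smooth compactly supported $\varphi$, the function $\mathcal G_y\varphi$ converges uniformly to $(\lambda+yQ)\nabla\varphi(yM)$ as $r\to\infty$. The limit therefore has $m^\infty$-integral zero. Cutting off linear functions as in Lemma 3 gives $\lambda+\bar yQ=0$. So $\bar y$ is optimal and $\Gamma_{\bar y}(f)=0$, a contradiction. ∎

**Lemma 6.** *Let $r$ and $\varepsilon$ be as in Lemma 5. Let $f:[0,\tau]\to E_{\mathbb C}$ be $C^1$, with $vQf(t)=vM\dot f(t)$ for all $v\in F$. Suppose that*
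$$\sup_t|f(t)|\le r,\qquad\varepsilon\int_0^\tau(|f|+|\dot f|)\,dt\le1.$$
*Then $\int_0^\tau|f|^2dt\le C_1r$, where $C_1$ depends only on the model and $f(0)$.*

*Proof.* On $\mathbb C=\mathbb R^2$, the function $\psi(\zeta)=\sqrt{1+|\zeta|^2}$ has gradient of norm at most $1$ and Hessian at least $\psi^{-3}I$. So for $|u|\le1$,
$$\psi(\zeta+u)\ge\psi(\zeta)+\nabla\psi(\zeta)\cdot u+\frac{|u|^2}{16\psi(\zeta)^3}.$$

Put $\varphi_t(x)=\psi((x-\mu)f(t))$. By (3) and the equation for $f$,
$$\big|(\lambda+yQ)f-(x-\mu)\dot f\big|=\big|(y-y^*)(Qf-M\dot f)\big|\le CR(y)(|f|+|\dot f|).$$
The jumps of $(x-\mu)f(t)$ have modulus at most $1$. Therefore
$$\mathcal G_y\varphi_t\ge\partial_t\varphi_t-CR(y)(|f|+|\dot f|)+\frac{\Gamma_y(f)}{16r\varphi_t^3}.$$
Let $\Phi(t)=\int\varphi_t\,dm$. Integrating against $m$ and using (5) and (8) gives
$$\Phi'(t)+\frac1{16r}\int\frac{\Gamma_y(f(t))}{\varphi_t^3}\,dm\le C\varepsilon(|f|+|\dot f|).\tag{9}$$

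By (8), $\Phi(0)$ is bounded. So (9) gives $\Phi\le C_2$ on $[0,\tau]$, with $C_2$ depending only on the model and $f(0)$. By Markov's inequality, $\varphi_t\le2C_2/\gamma_0$ outside a set of measure at most $\gamma_0/2$. Lemma 5 now bounds the integral in (9) below by a positive constant times $|f(t)|^2$. Integrating (9) over $[0,\tau]$ finishes the proof. ∎

We apply Lemma 6 with $\tau$ chosen so that $\int_0^\tau|f|^2=2C_1r$. Provided $\sup|f|\le r$, it follows that
$$\varepsilon\ge\min\Big\{\gamma_0,\ \Big(\int_0^\tau(|f|+|\dot f|)\,dt\Big)^{-1}\Big\}.$$

In case (a), take $f(t)=e^{zt}f_1$. Both $\sup|f|$ and the last integral are $O(\sqrt r)$. Hence $\varepsilon\ge\gamma r^{-1/2}$. The matching upper bound is Theorem 1.

In case (b), take a chain of length $k$ at an imaginary $z$, and put
$$f(t)=e^{zt}\sum_{j=1}^k\frac{t^{k-j}}{(k-j)!}f_j.$$
Equation (1) gives $vQf=vM\dot f$ on $F$. For large $t$ we have $|f(t)|\asymp t^{k-1}$ and $|\dot f(t)|=O(t^{k-1})$. Thus $\tau\asymp r^{1/(2k-1)}$ and $\sup|f|=o(r)$, so
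$$\varepsilon\ge\gamma\tau^{-k}\asymp r^{-k/(2k-1)}.\qquad∎$$

## 6. Upper bounds in Theorem 2

Assume that there is no chain with $\operatorname{Re}z>0$ and that $FM=E$.

### A linear feedback with no regret

Locally linear controls of the form $y^*+\xi L$ are used in [8, 9, 10]. We need one for which the only nondecaying modes are those forced by (1).

**Lemma 7.** *There is a linear map $L:E\to F$ with $\xi LM=\xi$ such that $A=LQ$ has no eigenvalue with positive real part, and all its Jordan blocks on the imaginary axis have size at most $k$.*

*Proof.* Choose $L_0:E\to F$ with $\xi L_0M=\xi$. Let $F_0=\{v\in F:vM=0\}$. Let $E_c$ be the smallest $L_0Q$-invariant subspace containing $F_0Q$.

The pole placement theorem [12] says that linear feedback can assign the spectrum on the controllable subspace. So there is $L_1:E\to F_0$ such that $A=(L_0+L_1)Q$, restricted to its invariant subspace $E_c$, has only eigenvalues with negative real part. Put $L=L_0+L_1$.

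Consider a Jordan chain of functionals, $\xi Af_j=\xi(zf_j+f_{j-1})$ for $\xi\in E$, with $\operatorname{Re}z\ge0$. Each $f_j$ annihilates $E_c$, because $A-z$ is invertible there. Every $v\in F$ differs from $vML$ by an element of $F_0$. Hence the $f_j$ satisfy (1). ∎

Conversely, substituting $v=\xi L$ in (1) gives a Jordan chain of $A$, so $k$ is finite.

Let $T$ be as in Section 4 and put $B=e^{TA}$. If $k=0$, replace $k$ by $1$ until the last subsection of this section. That will give the $O(1/r)$ bound in (c).

### Confining marginal modes cheaply

The next lemma keeps a noisy linear system bounded using small corrections. Fix $\delta\in(0,1]$ and set
$$\tau=r^{1/(2k-1)},\qquad\sigma=\delta\tau^{1-k}.$$
For fixed $\delta$, both $\sigma/\tau$ and $1/(r\sigma)$ are of order $r^{-k/(2k-1)}$.

Write $B=U+Z$. Here $Z$ is the nilpotent part of $B$ on the spectral subspace of the unit circle, and is zero on the complementary spectral subspace. Then $UZ=ZU$ and $Z^k=0$. The eigenvalues of $U$ lie in the closed unit disc, and those on the circle are semisimple. So $U$ is nonexpansive for some inner product on $E$, whose norm we denote by $\|\cdot\|$.

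**Lemma 8.** *Given inputs $\eta_0,\eta_1,\ldots\in E$, one can choose corrections $e_n$, depending only on $\eta_0,\dots,\eta_n$, so that the sequence*
$$\xi_0=0,\qquad\xi_{n+1}=\xi_nB+\eta_n-e_n$$
*satisfies $|\xi_n|\le C\delta$. Moreover, for every $j$,*
$$\sum_{n\le j}|e_n|\le C\sum_{n\le j}\Big(\frac\sigma\tau+\frac{2\langle a_nU,\eta_n\rangle+\|\eta_n\|^2}{\sigma}\Big),\tag{10}$$
*where $\|a_n\|\le\sigma$ and $a_n$ depends only on $\eta_0,\dots,\eta_{n-1}$. The constants do not depend on $\delta$ or $r$.*

*Proof.* Put $a_0=0$. If $\|a_nU+\eta_n\|\le\sigma$, set $a_{n+1}=a_nU+\eta_n$ and $b_n=0$. Otherwise set $a_{n+1}=0$ and $b_n=a_nU+\eta_n$. In both cases,
$$\sigma\|b_n\|+\|a_{n+1}\|^2\le\|a_n\|^2+2\langle a_nU,\eta_n\rangle+\|\eta_n\|^2.\tag{11}$$

Use generating series in a variable $\omega$, so that $a(I-\omega U)=\omega(\eta-b)$. Define the commuting series
$$J=\big(I-(1-\tau^{-1})\omega U\big)^{-1},\qquad H=(I-\omega U)J=I-\tau^{-1}\omega UJ,$$
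$$G=\sum_{i=0}^{k-1}(\omega ZJ)^iH^{k-1-i}.$$
Measure a series by the sum of the operator norms of its coefficients. Then $J$, $H$ and $G$ have sizes at most $\tau$, $2$ and $C\tau^{k-1}$, respectively.

Set $\xi=aG$. Then $\xi_0=0$, the vector $\xi_{n+1}$ depends only on $\eta_0,\dots,\eta_n$, and $|\xi_n|\le C\tau^{k-1}\sigma=C\delta$. Since $Z^k=0$,
$$G(I-\omega B)=G(H-\omega ZJ)J^{-1}=H^kJ^{-1}=(I-\omega U)H^{k-1}.$$
The corrections $e_n=\xi_nB+\eta_n-\xi_{n+1}$ therefore satisfy $\omega e=\omega b+a(I-\omega U)(I-H^{k-1})$. Equivalently,
$$e=b+\tau^{-1}aU\sum_{i=1}^{k-1}H^i.$$
Thus $\|e_n-b_n\|\le C\sigma/\tau$. Summing (11) proves (10). ∎

### The policy

The policy alternates between global and local phases. A **global phase** runs the policy of Theorem 1 until an epoch boundary at which $|x-\mu|\le8C_0r^{-1/2}$. Before that time, the drift in (7) is at most $-D/8$. By (6), a global phase starting at error $D$ satisfies
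$$\mathbb E\int_{\rm phase}|y-y^*|\,dt\le C\Psi(D).\tag{12}$$

A **local phase** also consists of epochs of length $T$. Epoch $n$ starts with a decomposition
$$x=\hat x_n+\xi_n,\qquad\hat x_n\in\mathcal X,\quad\xi_n\in E.$$
Each local phase restarts the construction of Lemma 8, with $\xi_0=0$. Put $d_n=|\hat x_n-\mu|$, and let $(\hat x(t),\hat y(t))$ be the plan from $\hat x_n$ in Lemma 4. Time is measured from the start of the epoch.

Fix a linear projection $P$ of $\mathbb R^S$ onto $E$, and write
$$\xi(t)=(x(t)-\hat x(t))P,\qquad\chi(t)=(x(t)-\hat x(t))(I-P).$$
Apply the rounding of the target
$$\tilde y(t)=\hat y(t)+\xi(t)L.$$
There is $\delta_0>0$ such that $\tilde y\in\mathcal Y$ whenever $|\hat y-y^*|\le\delta_0$ and $|\xi|\le\delta_0$. Indeed, $\xi L$ changes only coordinates that are positive at $y^*$ and resources that are slack at $y^*$.

Since $\tilde yM=x-\chi$ and $R(\tilde y)=R(\hat y)$, the bound (4) gives
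$$|y-\tilde y|\le|\chi|+C/r,\qquad R(y)\le C(d_n+|\chi|+1/r).\tag{13}$$

Let $N(t)=x(t)-x(0)-\int_0^t(\lambda+yQ)\,du$ be the martingale part of $x$ within the epoch. If $|N(t)|$ exceeds $\delta$, **abort** the epoch and start a global phase. Until then,
$$d\xi=\xi A\,dt+(y-\tilde y)QP\,dt+dN\,P,$$
$$d\chi=(y-\tilde y)Q(I-P)\,dt+dN\,(I-P),\qquad\chi(0)=0.$$
Let $\chi_n$ be the supremum of $|\chi|$ over the epoch, and put
$$\eta_n=\int_{\rm epoch}dN(t)\,Pe^{(T-t)A}.$$
Feed $\eta_n$ to Lemma 8. For an aborted epoch, the integral stops at the abort and the output is used only in the estimates.

At the end of a completed epoch, variation of constants gives
$$x(T)-\hat x(T)=\xi_nB+\eta_n+O(\chi_n+1/r).$$
Set $\hat x_{n+1}=x(T)-\xi_{n+1}$. Then
$$d_{n+1}\le d_n/2+|e_n|+C(\chi_n+1/r).\tag{14}$$

**The policy is well defined.** Take $r$ so large that $d_0\le\delta$ and $2/r\le\delta$. Then $|N|\le2\delta$ up to and including an abort. As long as the construction is valid, Gronwall's inequality, integration by parts and Lemma 8 bound $\chi_n$, $|\xi(t)|$, $|\eta_n|$ and $|e_n|$ by $C\delta$. By (14), also $d_n\le C\delta$.

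These constants do not depend on $\delta$. So we can fix $\delta$ small enough that the thresholds $\delta_0$ are never reached and $|x-\mu|\le1$ throughout a local phase. For small $\delta$ we also have $\hat x_{n+1}\in\mathcal X$: it has the right class masses, agrees with $x(T)$ off $S^+$, and is close to $\mu$ on $S^+$. From now on, constants may depend on this $\delta$.

### The regret of the policy

All expectations for a single epoch are conditional on the past. During a local epoch the total jump rate is at most $Cr$. Therefore
$$\mathbb E\eta_n=0,\qquad\mathbb E\|\eta_n\|^2\le C/r.\tag{15}$$
Each coordinate of $N$ has jumps of size at most $1/r$ and predictable quadratic variation at most $C/r$. Bernstein's martingale inequality bounds the probability of an abort by $p=Ce^{-\gamma r}$.

Only jumps that change a coordinate outside $S^+$ contribute to $N(I-P)$. These come from pairs outside $\operatorname{supp}y^*$, where $\tilde y=\hat y$. By (13), their total rate is at most $Cr(d_n+|\chi|+1/r)$. The inequalities of Gronwall and Doob give
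$$(\mathbb E\chi_n)^2\le\frac Cr\Big(d_n+\mathbb E\chi_n+\frac1r\Big),\qquad\text{so}\qquad\mathbb E\chi_n\le C\Big(\sqrt{d_n/r}+\frac1r\Big).\tag{16}$$

Now let $t$ denote time from the start of the whole process, and consider all local epochs begun by time $t$. At most $t/T+1$ of them are not aborted. So their expected number is at most $(t/T+1)/(1-p)$, and the expected number of aborts is at most $Cp(t+1)$.

Whether an epoch is begun by time $t$ is known at its start. We may therefore sum (10) within each phase and apply (15), obtaining
$$\mathbb E\sum|e_n|\le C(t+1)\Big(\frac\sigma\tau+\frac1{r\sigma}\Big)\le C(t+1)r^{-k/(2k-1)}.$$
Next sum (14) within each phase. Use (16) and $C\sqrt{d_n/r}\le d_n/4+C^2/r$ to absorb the $\chi_n$ terms. This gives
$$\mathbb E\sum(d_n+\chi_n+1/r)\le C+C(t+1)\big(p+r^{-k/(2k-1)}\big).$$
By (13), the regret of the local phases obeys the same bound.

Every global phase after the first follows an abort and starts with $D\le1$. By (12), these phases together contribute at most $Cp(t+1)$, and the first contributes a finite amount. The state is bounded in local phases, so (12) also proves strong stability. By (2),
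$$V^+-v^*\le Cr^{-k/(2k-1)}.$$
This proves (b) and the first part of (c).

### The exponential bound

Consider the bandit case with $k=0$ and $\alpha r$ an integer. All eigenvalues of $A$ now have negative real part.

After a global phase, at most $C\sqrt r$ bandits lie outside $S^+$. By (A), each has a path of at most $|S|$ transitions to $S^+\cup\{\partial\}$. Try to clear them one at a time: give the chosen bandit the action needed for its next transition, and keep all others passive. If any other jump occurs, restart the global phase.

Each step succeeds with probability at least $\gamma/r$. So an attempt succeeds with probability at least $e^{-C\sqrt r\log r}$. It has expected duration $O(\sqrt r)$ and keeps $|x-\mu|\le1$. By (12), starting from $|x-\mu|\le1$, the expected integral of $|y-y^*|$ until the first success is $e^{O(\sqrt r\log r)}$.

After a success, $x-\mu\in E$. Run a local phase with target $\tilde y=y^*+(x-\mu)L$, using the same epochs and abort rule. Round each $r\tilde y(s,1)$ up or down so that the total is $\lfloor r\sum_s\tilde y(s,1)\rfloor$, and keep the other bandits passive.

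This allocation uses only pairs in $\operatorname{supp}y^*$, and it exhausts the budget if $y^*$ does. Hence $R(y)=0$, and $\xi=x-\mu$ stays in $E$. Moreover,
$$d\xi=\xi A\,dt+O(1/r)\,dt+dN.$$
Each epoch perturbs $\xi$ by at most $C\delta$, and these perturbations decay geometrically. So $|\xi|\le C\delta$, and for small $\delta$ the target stays feasible until an abort.

Aborts occur at long-run rate at most $Ce^{-\gamma r}$. Each causes expected regret $e^{O(\sqrt r\log r)}$. The policy is strongly stable as before, and (2) gives the exponential bound with a smaller $\gamma$. Theorem 2 is proved. ∎

## 7. Examples

Both examples are in the bandit case.

**Example 1: all of Verloop's policies can be unstable.** Take two states, with $\lambda_1=1$, $\lambda_2=0$, $\alpha=1$ and integer $r$.

| State | Passive | Active |
|---|---|---|
| 1 | moves to 2 at rate 1; cost 1 | departs at rate 2; cost 8 |
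| 2 | stays; cost 1 | departs at rate 1/2; cost 1 |

With $u=y(1,0)$, balance gives $y(1,1)=(1-u)/2$ and $y(2,1)=2u$. The budget requires $u\le1/3$, and the cost is $4-u+y(2,0)$. The unique optimum has $u=1/3$ and $y(2,0)=0$. By [1, Definition 4.4], every policy in Verloop's class $\Pi^*$ gives state 2 priority over state 1.

While state 2 contains at least $r$ bandits, state 1 is entirely passive. It then feeds state 2 at long-run rate $r$, whereas state 2 drains at rate at most $r/2$. By the strong law, once state 2 contains enough bandits, their number grows linearly forever with positive probability. Such states are reachable from every initial state.

So every policy in $\Pi^*$ is transient and has infinite average cost. Yet (A) holds, and $u=0$ verifies (S). Theorem 1 gives a strongly stable policy with cost $11/3+O(r^{-1/2})$.

**Example 2: every exponent occurs.** Fix $k\ge1$, put $d=3k$, and define $b_j\ge0$ by
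$$(u^3+8)^k=u^d+\sum_{j=1}^db_ju^{j-1}.$$
Take one closed class of mass $1$, with states $0,\dots,d$ and $\alpha=1/(d+1)$. In state $0$, a passive bandit stays, and an active bandit jumps to $j$ at rate $b_j$. Under either action, the transitions $1\to2\to\dots\to d\to0$ have rate $1$.

Let $c(s,a)=-a$, plus a penalty of $1$ on the pair $(d,0)$ and on the pairs $(j,1)$ with $0<j<d$. Then $yc\ge-\alpha$, with equality exactly when the budget is exhausted and no penalized pair is used. These conditions and balance force
$$y^*(0,1)=9^{-k}\alpha,\qquad\mu_j=9^{-k}\alpha\,(b_1+\dots+b_j)>0\quad(1\le j\le d).$$
The remaining mass is $y^*(0,0)\ge1-d\alpha>0$. So the optimum is unique and irreducible, and (A), (S) and (N) hold.

The map $M:F\to E$ is bijective, with $v(0,1)=-\xi_d$ for $\xi=vM$. In the coordinates $\xi_1,\dots,\xi_d$,
$$(\xi A)_j=-\xi_j+\mathbf 1_{j>1}\,\xi_{j-1}-b_j\xi_d.$$
Thus $A+I$ is the companion matrix of $(u^3+8)^k$. The eigenvalues of $A$ are $-3$ and $\pm i\sqrt3$, each with a single Jordan block of size $k$. Theorem 2 gives
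$$g(r)=\Theta\big(r^{-k/(2k-1)}\big).$$
In particular, there is a four-state bandit with gap $\Theta(1/r)$ and a seven-state bandit with gap $\Theta(r^{-2/3})$.
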